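\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage[final]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\mathsf v}
\allowdisplaybreaks

\begin{document}

\title[Sharp symmetry breaking of groundstates]{The sharp threshold for symmetry breaking of groundstates for a class of weighted Emden-Fowler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the groundstates of the subcritical Dirichlet problem $-\Delta u=V(x)u^p$ on the unit ball of $\R^N$, $N\geq1$, for the H\'enon type weight of Mercuri and Moreira dos Santos, which vanishes on the sphere $|x|=R$ and depends on an exponent $\alpha$. For every large $\alpha$ we show that there is exactly one transition radius $R_\alpha$. No groundstate is radial for $R<R_\alpha$, the positive groundstate is unique and radial for $R>R_\alpha$, and both kinds occur for $R=R_\alpha$. We find the asymptotics of $R_\alpha$ in every dimension. For $N\geq3$ it tends to a number $R_*\in(0,1)$ given by two weighted Sobolev constants. For fixed $R$ and large $\alpha$, symmetry breaks if and only if $R<R_*$ when $N\geq4$, if and only if $R\leq R_*$ when $N=3$, and if and only if $R=0$ when $N\leq2$. For $N\geq 3$ we also obtain the limiting profiles and the growth of the maximum of the groundstates.
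\end{abstract}

\maketitle

\section{Introduction and results}

Let $B$ be the unit ball of $\R^N$, $N\geq1$. Given $\alpha>0$ and $R\in[0,1]$, define
\begin{equation}\tag{$V$}\label{V}
V=V_0+V_1,\qquad V_0(x)=\Big(1-\frac{|x|}{R}\Big)_+^\alpha,\qquad V_1(x)=\Big(1-\frac{1-|x|}{1-R}\Big)_+^\alpha,
\end{equation}
where $V_0=0$ if $R=0$ and $V_1=0$ if $R=1$. This paper is about the groundstates, that is, the nontrivial solutions of least energy, of
\begin{equation}\tag{$\mathcal P$}\label{P}
\left\{\begin{array}{ll}
-\Delta u=V(x)\,|u|^{p-1}u&\text{in }B,\\
u=0&\text{on }\partial B.
\end{array}\right.
\end{equation}
The exponent $p>1$ is fixed, with $p<\frac{N+2}{N-2}$ if $N\geq3$. For $N=1$, radial means even.

At $R=1$ the weight decreases with $|x|$, and positive solutions are radial by Gidas, Ni and Nirenberg \cite{GNN}. At $R=0$ one has the H\'enon equation \cite{Henon}, whose groundstates are nonradial for large $\alpha$ by Smets, Su and Willem \cite{SSW}. They concentrate at a boundary point, with a profile governed by a problem on a halfspace; see Byeon and Wang \cite{BW} and Cao, Peng and Yan \cite{CPY}.

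The family \eqref{P} was introduced by Mercuri and Moreira dos Santos \cite{MM}. Their main result \cite[Theorem 1.2]{MM} gives, for $N\geq3$, a smallness condition on $R$ under which symmetry breaks for all $\alpha>\alpha(R)$. For $N=2$ they obtain symmetry breaking when $R=R(\alpha)$ decays like a negative power of $\alpha$. They ask how large $R$ may be, how fast the maximum of a groundstate grows, what the limiting profile is, and whether concentration can occur at the origin and at the boundary at once \cite[Section 7]{MM}. Symmetry breaking for other weights is studied by Kajikiya \cite{Kaj} and by Corr\^ea Junior, Moreira dos Santos and Schiera \cite{CMS}. We are not aware of an earlier improvement of the range in \cite{MM}, or of a symmetry result for \eqref{P} with $R<1$ and $\alpha$ large. Here we decide the symmetry question for all $N$, $p$ and $R$ when $\alpha$ is large, and we answer these four questions.

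\subsection*{Notation} We put
\[
q=p+1,\qquad b=N-\frac{q(N-2)}2,\qquad \eps_0=\frac R\alpha,\qquad \eps_1=\frac{1-R}\alpha .
\]
Thus $0<b<q+1$, and $b<2$ if $N\geq3$. On any domain, $(u,v)=\int Du\cdot Dv$ and $\|u\|^2=(u,u)$. Functions are extended by zero when needed. For $u\in H^1_0(B)$ and $i=0,1$ let
\[
F_i(u)=\int_BV_i|u|^q\dif x,\qquad F=F_0+F_1,\qquad M_i=\max_{\|u\|=1}F_i(u),\qquad M=\max_{\|u\|=1}F(u).
\]
The best constant $S_\alpha$ of \cite{MM} is $M^{-2/q}$. An \emph{optimiser} is a function $u\geq0$ of norm one which attains the supremum under discussion. Optimisers for $M$ are positive and solve $-\Delta u=M^{-1}Vu^p$, and the groundstates of \eqref{P} are exactly the functions $\pm M^{-1/(p-1)}u$.

Points of $\R^N_+$ are written $z=(z',t)$, with $t>0$. The two limiting constants are
\begin{align*}
m_0&=\sup\Big\{\int_{\R^N}e^{-|y|}|v|^q\dif y:\ v\in D^{1,2}(\R^N),\ \|v\|=1\Big\}&&(N\geq3),\\
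m_1&=\sup\Big\{\int_{\R^N_+}e^{-t}|v|^q\dif z:\ v\in D^{1,2}_0(\R^N_+),\ \|v\|=1\Big\}&&(N\geq1).
\end{align*}
We shall see that $m_0$ has a unique optimiser $W$, and that the set $\mathcal U$ of optimisers for $m_1$ is not empty. For $N\geq3$ we define
\begin{equation}\label{Rstar}
\delta=\Big(\frac{m_1}{m_0}\Big)^{1/b},\qquad R_*=\frac{\delta}{1+\delta},
\end{equation}
so that $m_0R_*^b=m_1(1-R_*)^b$.

\subsection*{Asymptotic notation} The symbols $o$, $O$, $\sim$ and $\asymp$ have their usual meaning. Unless otherwise stated, limits are taken along an arbitrary sequence of pairs $(\alpha,R)$ with $\alpha\to\infty$, whose index is omitted. The resulting estimates are therefore uniform in $R$.

\subsection*{Main results}

\begin{thm}[Sharp symmetry breaking]\label{main}
Let $N\geq1$. There is $\alpha_0=\alpha_0(N,p)$ such that for every $\alpha\geq\alpha_0$ there is $R_\alpha\in(0,1)$ with the following properties.
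\begin{enumerate}[\rm(i)]
\item If $0\leq R<R_\alpha$, no groundstate of \eqref{P} is radial.
\item If $R_\alpha<R\leq1$, there is exactly one positive groundstate, and it is radial.
\item If $R=R_\alpha$, there is exactly one positive radial groundstate, and there are also nonradial groundstates.
\end{enumerate}
Moreover, as $\alpha\to\infty$,
\begin{equation}\label{Rasym}
R_\alpha\sim\begin{cases}
R_*&\text{if }N\geq3,\\[2pt]
\big(\frac{m_1}{2\pi}\big)^{1/2}\big(\frac{2\pi}{\log\alpha}\big)^{q/4}&\text{if }N=2,\\[2pt]
2^{q/2-1}m_1\,\alpha^{-q/2}&\text{if }N=1.
\end{cases}
\end{equation}
\end{thm}

This decides every fixed $R$ except $R=R_*$. There the answer depends on the dimension, but not on $p$.

\begin{thm}[The borderline radius]\label{border}
Let $N\geq3$. Then
\[
R_\alpha=R_*+\frac{\kappa}{\alpha}+o\Big(\frac1\alpha\Big),
\]
with $\kappa=\kappa(N,p)$ given by \eqref{kappa} below. One has $\kappa>0$ if $N=3$, and $\kappa<0$ if $N\geq4$.
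\end{thm}

The two theorems immediately give the following classification.

\begin{cor}\label{cor}
Fix $R\in[0,1]$. The groundstates of \eqref{P} are nonradial for all large $\alpha$ if and only if
\[
R<R_*\quad(N\geq4),\qquad R\leq R_*\quad(N=3),\qquad R=0\quad(N=1,2).
\]
In every other case the positive groundstate is unique and radial for all large $\alpha$.
\end{cor}

\begin{remark}
For $N\geq3$ the range of \cite[Theorem 1.2]{MM} stays strictly below $R_*$. Let $K(N,p)$ be the constant used there. It is the bound for $m_0$ given by the pointwise inequality $W^2\leq[(N-2)|\Sp^{N-1}|]^{-1}|y|^{2-N}$, which is strict, so $m_0<K(N,p)$. By \cite[Lemma 2.1]{MM} and Lemmas \ref{inner}, \ref{outer} and \ref{dich} below, the condition of \cite{MM} implies $K(N,p)R^b<m_1(1-R)^b$.
\end{remark}

\begin{remark}
It is suggested in \cite[Remark 1.9]{MM} that the concentration point switches at $R=1/2$. In fact $R_*$ can lie on either side of $1/2$, and it is arbitrarily close to $1$ for suitable $N$ and $p$; see Remark \ref{half}.
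\end{remark}

\begin{thm}[One point concentration]\label{conc}
Let $N\geq3$, and let $u$ be positive groundstates of \eqref{P} along a sequence $(\alpha,R)$ with $\alpha\to\infty$.
\begin{enumerate}[\rm(i)]
\item If they are radial, then $\eps_0^{2/(p-1)}u(\eps_0y)\to m_0^{-1/(p-1)}W(y)$.
\item If they are nonradial then, up to a subsequence and to rotations, there is $U\in\mathcal U$ such that $\eps_1^{2/(p-1)}u\big(e_N+\eps_1(z',-t)\big)\to m_1^{-1/(p-1)}U(z)$.
\end{enumerate}
The convergence holds in $D^{1,2}(\R^N)$ and uniformly on $\R^N$. In particular $\max u\asymp\alpha^{2/(p-1)}$ uniformly in $R\in[0,1]$, and all maximum points of $u$ lie within $O(1/\alpha)$ of the origin in case {\rm(i)}, and of a single boundary point in case {\rm(ii)}.
\end{thm}

Thus the growth hypothesis of \cite[Theorem 1.7]{MM} always holds, and simultaneous concentration never occurs.

We outline the method. Rather than compare $M$ with its radial analogue, we compare $M_0$ with $M_1$. Section \ref{s:W} treats $W$, and Section \ref{s:est} gives the asymptotics of $M_0$ and $M_1$. In Section \ref{s:dich} we show that an optimiser for $M$ uses essentially only one of $V_0$ and $V_1$, and that it is radial exactly when it uses $V_0$. A comparison of derivatives in $R$ then shows that there is only one transition (Section \ref{s:main}). Theorem \ref{border} needs the next term of $M_0$ and $M_1$ (Section \ref{s:second}), together with bounds for $\delta$ and for the second moment of $W$ (Section \ref{s:border}). Theorem \ref{conc} is proved in Section \ref{s:conc}.

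\section{The limiting problem at the origin}\label{s:W}

In this section $N\geq3$, $r=|y|$, $a(r)=e^{-r}/m_0$ and $c_N=(N-2)|\Sp^{N-1}|$. Uniqueness results of the following kind go back to Yanagida \cite{Yan} and Yanagida and Yotsutani \cite{YY}. We include a short proof by their Pohozaev function method (see also \cite{SW}), since the same function is needed in Section \ref{s:border}.

\begin{lem}\label{uniq}
The constant $m_0$ has exactly one optimiser $W$. It is positive and radial, it solves $-\Delta W=aW^p$, and
\begin{equation}\label{Wprop}
W'<0<rW'+(N-2)W\quad\text{for }r>0.
\end{equation}
As $r\to\infty$, $r^{N-2}W\to\gamma$ and $r^{N-1}W'\to-(N-2)\gamma$, where $\gamma=c_N^{-1}\int_{\R^N} aW^p\dif y$.
\end{lem}

\begin{proof}
The embedding $D^{1,2}(\R^N)\subset L^q(e^{-r}\dif y)$ is compact, so an optimiser $W$ exists. As $e^{-r}$ is strictly decreasing, Schwarz symmetrisation and the equality case of the Hardy-Littlewood inequality \cite[Theorem 3.4]{LL} show that every optimiser is radial and nonincreasing. It is positive, bounded and $C^2$ by elliptic regularity. Integrating the equation gives $W'<0$ and the two limits, and also
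\begin{equation}\label{tail}
rW'+(N-2)W=\int_r^\infty\rho\,a(\rho)W(\rho)^p\dif\rho>0 .
\end{equation}
The function
\begin{equation}\label{J}
J=\tfrac12r^{N-1}W'\big(rW'+(N-2)W\big)+\tfrac1qr^NaW^q
\quad\text{satisfies}\quad J'=\tfrac1q(b-r)r^{N-1}aW^q .
\end{equation}
It vanishes at $0$ and at $\infty$, so $J>0$ on $(0,\infty)$.

Suppose that $\widetilde W$ is a different optimiser, with associated function $\widetilde J$. By uniqueness for the initial value problem we may assume $\widetilde W(0)>W(0)$. Put $w=\widetilde W/W$ and $X=w^qJ-\widetilde J$. Then $X(0)=0$ and
\[
(r^{N-1}W^2w')'=r^{N-1}aW^qw(1-w^{p-1}),\qquad X'=qw^{q-1}w'J .
\]
Hence $w'<0$ for small $r>0$. If $w'$ had a first positive zero $r_1$, these identities would give $w(r_1)<1$ and $X(r_1)<0$. But at $r_1$ we have $\widetilde W'=wW'$, so that
\[
X=\tfrac12(w^q-w^2)\,r^{N-1}W'\big(rW'+(N-2)W\big)>0 .
\]
Therefore $w'<0$ on $(0,\infty)$. Then $X$ is strictly decreasing, while $w$ is bounded and so $X\to0$ at infinity. This contradicts $X(0)=0$.
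\end{proof}

The radial part of the next proof is a standard oscillation argument; compare \cite{CGNT}.

\begin{lem}\label{nondeg}
If $\psi\in D^{1,2}(\R^N)$ solves $-\Delta\psi=paW^{p-1}\psi$, then $\psi=0$.
\end{lem}

\begin{proof}
On $\{y_1>0\}$ the function $h=-\partial_1W$ is positive and $-\Delta h=paW^{p-1}h+aW^py_1/r$. Let $\tilde\psi$ be the part of $\psi$ which is odd in $y_1$. Picone's inequality, extended from $C_c^\infty$ by Fatou's lemma, gives
\[
\int_{y_1>0}paW^{p-1}\tilde\psi^2=\int_{y_1>0}|D\tilde\psi|^2\geq\int_{y_1>0}\frac{-\Delta h}{h}\,\tilde\psi^2 .
\]
So $\tilde\psi=0$. The direction was arbitrary, hence $\psi$ is radial.

Assume $\psi\neq0$. Testing its equation with $W$ and with $rW'+\frac2{p-1}W\in D^{1,2}(\R^N)$ yields
\begin{equation}\label{orth}
\int aW^p\psi=0=\int r\,aW^p\psi .
\end{equation}
Thus $\psi$ has a zero $r_1>0$. Suppose that it has another one, $r_2>r_1$. Some nontrivial combination $\phi$ of the restrictions of $\psi$ to $\{r<r_1\}$ and $\{r_1<r<r_2\}$ satisfies $(\phi,W)=0$. The form $\|\phi\|^2-p\int aW^{p-1}\phi^2$ is nonnegative on $W^\perp$, since $W$ is an optimiser, and it vanishes at our $\phi$. Hence $-\Delta\phi-paW^{p-1}\phi$ is a multiple of $aW^p$. As $\phi=0$ for $r>r_2$, this multiple is zero, and then $\phi=0$ by ODE uniqueness. So $r_1$ is the only zero, and $(r-r_1)\psi$ has one sign. This contradicts \eqref{orth}.
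\end{proof}

\section{Estimates for $M_0$ and $M_1$}\label{s:est}

\subsection*{Estimate for $M_0$}

\begin{lem}\label{inner}
Let $R>0$ and $\eps=\eps_0$. Let $u\geq0$ satisfy $\|u\|=1$ and $F_0(u)\sim M_0$.
\begin{enumerate}[\rm(a)]
\item If $N\geq3$, then $M_0\sim m_0\eps^b$ and $\eps^{(N-2)/2}u(\eps\,\cdot)\to W$ in $D^{1,2}(\R^N)$.
\item If $N=2$, then $M_0\sim2\pi\eps^2(|\log\eps|/2\pi)^{q/2}$. If $N=1$, then $M_0\sim2^{1-q/2}\eps$. In both cases there is $G=G_{\alpha,R}$ with $\|G\|=1$ such that $\|u-G\|\to0$ and
\begin{equation}\label{rank}
\big(F_0(w)/M_0\big)^{1/q}=|(w,G)|+o(1)\qquad\text{uniformly for }\|w\|\leq1 .
\end{equation}
\item In every dimension, $\liminf M_0^{-1}\int_B\eps^{-1}|x|\,V_0u^q\dif x>0$.
\end{enumerate}
\end{lem}

\begin{proof}
In the variable $y=x/\eps$ the weight is $(1-|y|/\alpha)_+^\alpha$. It is at most $e^{-|y|}$ and converges to $e^{-|y|}$.

Let $N\geq3$. Scaling gives $M_0\leq m_0\eps^b$, and test functions in $C_c^\infty(\R^N)$ give $M_0\sim m_0\eps^b$. The rescaled functions are then a maximising sequence for $m_0$, so they converge to $W$ by compactness and Lemma \ref{uniq}. Part (c) follows from Fatou's lemma.

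Let $N\leq2$, and let $\mu$ be the probability measure proportional to $V_0\dif x$. Note that $\int_BV_0\sim|\Sp^{N-1}|\eps^N$. Let $g\in H^1_0(B)$ solve $-\Delta g=\mu$, and put $E=\|g\|^2$ and $G=g/\sqrt E$. Then $\int w\dif\mu=\sqrt E\,(w,G)$. Since $\mu$ is radial, $E$ is the $\mu\otimes\mu$ average of $-\frac1{2\pi}\log\max\{|x|,|x'|\}$ if $N=2$, and of $\frac12(1-\max\{|x|,|x'|\})$ if $N=1$. Therefore $E=\frac1{2\pi}|\log\eps|+O(1)$ and $E\to\frac12$, respectively. We claim that
\begin{equation}\label{poinc}
\Big\|w-\int w\dif\mu\Big\|_{L^q(\mu)}\leq o(\sqrt E)\,\|w\| .
\end{equation}
For $N=1$ the left side is at most $C\sqrt\eps\,\|w\|$, because $|w(x)-w(x')|\leq|x-x'|^{1/2}\|w\|$. For $N=2$ use the variable $y$, and let $\bar w$ be the mean of $w$ on $\{|y|<1\}$. The Poincar\'e-Sobolev inequality on dyadic balls gives $\|w-\bar w\|_{L^q(|y|<2^j)}\leq C(1+j)4^{j/q}\|w\|$. The density of $\mu$ is at most $Ce^{-|y|}$, so the left side of \eqref{poinc} is at most $C\|w\|$. This proves the claim.

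From \eqref{poinc} we get $M_0\sim E^{q/2}\int_BV_0$ and \eqref{rank}. Since $u\geq0$, it follows that $(u,G)\to1$, and so $\|u-G\|\to0$. It also follows that $\|u/\sqrt E-1\|_{L^q(\mu)}\to0$, which gives (c) because $\mu(\{|x|>\eps\})$ has a positive limit.
\end{proof}

\subsection*{Estimate for $M_1$}
Let $\Omega$ be $B$ or $\R^N_+$, and let $d$ be the distance to $\partial\Omega$. Cover $\Omega$ with balls $Q_j=B(x_j,d(x_j)/2)$ of bounded overlap. Sobolev's inequality on each $Q_j$, followed by Hardy's inequality, gives
\begin{equation}\label{HS}
\Big(\int_\Omega d^{-b}|v|^q\Big)^{2/q}\leq\sum_j\Big(\int_{Q_j}d^{-b}|v|^q\Big)^{2/q}\leq C\int_\Omega\Big(|Dv|^2+\frac{v^2}{d^2}\Big)\leq C\|v\|^2
\end{equation}
for $v\in D_0^{1,2}(\Omega)$. In particular $m_1<\infty$.

For $\eps>0$ consider the conformal map from $\R^N_+$ onto $B$
\[
\Phi(z)=-e_N+4\frac{\eps z+2e_N}{|\eps z+2e_N|^2},\qquad\text{with factor }\eps\lambda,\quad\lambda(z)=\frac1{1+\eps t+\eps^2|z|^2/4}.
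\]
It satisfies
\begin{equation}\label{Phi}
1-|\Phi|^2=2\eps t\lambda,\qquad|\Phi+e_N|^2=4\lambda,\qquad\Phi(z)=e_N+\eps(z',-t)+O(\eps^2),
\end{equation}
the last relation holding locally in $C^2$. The Kelvin transform $\mathcal Tu=(\eps\lambda)^{(N-2)/2}u\circ\Phi$ is an isometry from $H^1_0(B)$ onto $D^{1,2}_0(\R^N_+)$. For $R<1$ and $\eps=\eps_1$ we have
\[
F_1(u)=\eps^b\int_{\R^N_+}K|\mathcal Tu|^q\dif z,\qquad K=\lambda^b\Big(1-\frac\tau\alpha\Big)_+^\alpha,\qquad\tau=\frac{1-|\Phi|}\eps .
\]
From \eqref{Phi} and $\lambda\leq(1+\eps t/2)^{-2}$ one obtains $t\lambda\leq\tau\leq t$ and $\tau=t-\eps t^2/2+O(\eps^2)$. Consequently
\begin{gather}
\lambda^b(1-t/\alpha)_+^\alpha\leq K\leq\lambda^be^{-t\lambda}\leq Ct^{-b},\label{Kbounds}\\
\alpha(e^{-t}-K)=e^{-t}\big(\tfrac12Rt^2+b(1-R)t\big)+o(1)\quad\text{uniformly on bounded sets.}\label{Kexp}
\end{gather}

For $R=0$ the next lemma is essentially due to Byeon and Wang \cite{BW}. We need it uniformly in $R$, and for almost optimal functions.

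\begin{lem}\label{outer}
Let $R<1$ and $\eps=\eps_1$. Then $M_1\sim m_1\eps^b$. If $u\geq0$, $\|u\|=1$ and $F_1(u)\sim M_1$ then, up to a subsequence and to orthogonal transformations of $B$, $\mathcal Tu\to U$ in $D^{1,2}_0(\R^N_+)$ for some $U\in\mathcal U$.
\end{lem}

\begin{proof}
Pass to a subsequence along which $\eps^{-b}M_1\to\ell$. By \eqref{HS}, \eqref{Kbounds} and Fatou's lemma, $m_1\leq\ell<\infty$. On $B$ we have $\eps^{-b}V_1\leq(d/\eps)^be^{-d/\eps}d^{-b}$, and $s^be^{-s}$ tends to zero at $0$ and at $\infty$. Hence, for some fixed $L$, the integral of $d^{-b}u^q$ over the layer $\{\eps/L\leq d\leq L\eps\}$ stays away from zero. By \eqref{HS} and $q>2$, the same holds for its integral over one ball $Q_j$ meeting this layer. We move the centre of that ball to the positive $e_N$-axis. Then $\Phi^{-1}(Q_j)$ stays in a compact subset of $\R^N_+$. By Rellich's theorem, a subsequence of $v=\mathcal Tu$ converges weakly and almost everywhere to some $U\neq0$.

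The Brezis-Lieb lemma \cite{BL} gives $\int t^{-b}\big|v^q-|v-U|^q-U^q\big|\to0$. Using \eqref{Kbounds} we find
\[
\ell=\int e^{-t}U^q+\lim\int K|v-U|^q\leq m_1\|U\|^q+\ell\,(1-\|U\|^2)^{q/2}.
\]
Since $q>2$ and $m_1\leq\ell$, this forces $\|U\|=1$ and $\ell=m_1=\int e^{-t}U^q$. So the convergence is strong and $U\in\mathcal U$. Taking for $u$ an optimiser for $M_1$ proves the first assertion.
\end{proof}

\section{Relation between $M$, $M_0$ and $M_1$}\label{s:dich}

Let $A=\{1/2<|x|<1\}$. Write $u\in H^1_0(B)$ as $u^0+u^1$, where $u^1$ is the orthogonal projection of $u$ onto $H^1_0(A)$, and put $s_i=\|u^i\|$. We say that an optimiser for $M$ is of \emph{type $i$} if $s_i>s_{1-i}$. The type is invariant under $O(N)$.

\begin{lem}\label{dich}
We have $M\sim\max\{M_0,M_1\}$, and $\min\{s_0,s_1\}\to0$ for optimisers $u$ for $M$. If $u$ is of type $i$, then
\[
F_i(u)\sim M_i\sim M,\qquad F_{1-i}(u)=o(M),
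\]
and, when $N\geq2$, $M=M_i\big(1+o(1/\alpha)\big)$.
\end{lem}

\begin{proof}
Let $\overline M=\max\{M_0,M_1\}\leq M$. One of $R$ and $1-R$ is at least $1/2$, so Lemmas \ref{inner} and \ref{outer} give $\overline M\geq c\,\alpha^{-b}$. Since $V_0\leq(1-|x|)^\alpha$, we have $F_0(u^1)\leq C2^{-\alpha}s_1^q$. The function $u^0$ is harmonic in $A$ and vanishes on $\partial B$, so $|u^0|\leq Cs_0(1-|x|)$ for $|x|\geq3/4$. Since $V_1\leq|x|^\alpha$, this gives $F_1(u^0)\leq C\alpha^{-1-q}s_0^q$. With $\zeta=\alpha^{(b-1-q)/q}\to0$, Minkowski's inequality yields
\begin{equation}\label{mink}
F_j(u)^{1/q}\leq M_j^{1/q}s_j+C\zeta\,\overline M^{1/q}s_{1-j},\qquad j=0,1 .
\end{equation}
Hence $\overline M\leq M\leq\overline M\big(s_0^q+s_1^q+o(1)\big)$. As $s_0^2+s_1^2=1$ and $q>2$, we get $M\sim\overline M$ and $\min\{s_0,s_1\}\to0$. For type $i$, \eqref{mink} then gives $F_{1-i}(u)=o(M)$, and so $F_i(u)\sim M_i\sim M$.

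Finally put $s=s_{1-i}\to0$. By \eqref{mink} and Young's inequality,
\[
1\leq\frac M{M_i}\leq\Big(1-\frac{s^2}2+C\zeta s\Big)^q+C(s^q+\zeta^q)\leq1-\frac{s^2}4+Cs^q+C\zeta^2\leq1+C\zeta^2 .
\]
Here $\zeta^2=\alpha^{-N+2(N-1)/q}$, which is $o(1/\alpha)$ for $N\geq2$.
\end{proof}

\begin{lem}\label{types}
For large $\alpha$ and all $R\in[0,1]$, every optimiser for $M$ of type $1$ is nonradial. There is at most one optimiser of type $0$, and it is radial.
\end{lem}

\begin{proof}
Along a sequence of optimisers of type $1$, Lemmas \ref{dich} and \ref{outer} show that a subsequence of the measures $|Du|^2\dif x$ converges to a Dirac mass on $\partial B$. This is impossible for radial functions.

For type $0$, uniqueness implies radial symmetry. Suppose that $u\neq\tilde u$ are both of type $0$ along a sequence, and let $w=(u-\tilde u)/\|u-\tilde u\|$. Then
\[
(w,u+\tilde u)=0,\qquad-\Delta w=M^{-1}Vhw,\qquad h=p\int_0^1\big(su+(1-s)\tilde u\big)^{p-1}\dif s .
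\]
By H\"older's inequality,
\begin{equation}\label{hold}
M^{-1}\int_BV_jhw^2\leq C\Big(\frac{F_j(u)+F_j(\tilde u)}M\Big)^{1-2/q}\Big(\frac{F_j(w)}M\Big)^{2/q},\qquad j=0,1 .
\end{equation}
For $j=1$ this tends to zero by Lemma \ref{dich}. Since $\|w\|=1$, it follows that
\begin{equation}\label{one}
M^{-1}\int_BV_0hw^2\to1 .
\end{equation}

If $N\leq2$, Lemma \ref{inner}(b) gives $\|u+\tilde u-2G\|\to0$. Hence $(w,G)\to0$, and $F_0(w)=o(M)$ by \eqref{rank}. Then \eqref{hold} contradicts \eqref{one}.

If $N\geq3$, rescale $u$, $\tilde u$ and $w$ as in Lemma \ref{inner}(a). The first two converge to $W$. A subsequence of the third converges to some $\psi$, weakly in $D^{1,2}(\R^N)$ and strongly in $L^q(e^{-|y|}\dif y)$. As $M\sim m_0\eps_0^b$ and $V_1$ vanishes for $|y|<\alpha$, the limit solves $-\Delta\psi=paW^{p-1}\psi$. By \eqref{one}, $p\int aW^{p-1}\psi^2=1$. This contradicts Lemma \ref{nondeg}.
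\end{proof}

\section{Sharp symmetry breaking: proof of Theorem \ref{main}}\label{s:main}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho_\alpha$ be the right side of \eqref{Rasym}. Equating the asymptotics in Lemmas \ref{inner} and \ref{outer}, we see that
\begin{equation}\label{equal}
M_0\sim M_1\quad\text{implies}\quad R\sim\rho_\alpha .
\end{equation}
For $N=2$ one first notes that $R^2\log^{q/2}(\alpha/R)\asymp1$, so that $R\to0$ and $\log(\alpha/R)\sim\log\alpha$.

For large $\alpha$, let $\mathcal R_i$ be the set of $R\in[0,1]$ for which $M$ has an optimiser of type $i$. By Lemma \ref{dich} these sets cover $[0,1]$, with $0\notin\mathcal R_0$ and $1\notin\mathcal R_1$. They are closed. Indeed, for fixed $\alpha$ the weight depends continuously on $R$ in every $L^s(B)$, $s<\infty$. Hence optimisers for $R_j\to R$ have a subsequence converging in $H^1_0(B)$ to an optimiser for $R$, and the type is preserved because $|s_0-s_1|\geq1/2$.

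We claim that $\max\mathcal R_1\leq\min\mathcal R_0$ for large $\alpha$. Granted this, $\mathcal R_1=[0,R_\alpha]$ and $\mathcal R_0=[R_\alpha,1]$ for some $R_\alpha\in(0,1)$, and (i)--(iii) follow from Lemma \ref{types}. At $R=R_\alpha$ we have $M_0\sim M\sim M_1$, so \eqref{Rasym} follows from \eqref{equal}.

Suppose that the claim fails along a sequence $\alpha\to\infty$. Then there are $0<R'<R''<1$, an optimiser $u'$ of type $0$ for $R'$, and an optimiser $u''$ of type $1$ for $R''$. We display the dependence on $R$, and set
\[
D(R)=F(u';R)-F(u'';R).
\]
This is a $C^1$ function with $D(R')\geq0\geq D(R'')$. Choose $R\in(R',R'')$ with $D'(R)\leq0$.

The weight $V_0$ increases with $R$ and $V_1$ decreases. With Lemma \ref{dich} this gives
\[
M_0(R')\leq M_0(R'')\leq(1+o(1))M_1(R'')\leq(1+o(1))M_1(R')\leq(1+o(1))M_0(R').
\]
So all these numbers are equivalent to $M_0=M_0(R)$ and to $M_1=M_1(R)$. By \eqref{equal}, $R/(1-R)$ is bounded. By monotonicity and Lemma \ref{dich} again, at the radius $R$ we have
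\begin{equation}\label{atR}
F_0(u')\sim M_0,\qquad F_1(u')=o(M_0),\qquad F_0(u'')=o(M_0).
\end{equation}
Since $\alpha s(1-s)^{\alpha-1}\leq C(1-s)^{3\alpha/4}$ for $s\in[0,1]$ and $\alpha\geq8$,
\[
\eps_0^{-1}|x|V_0\leq R\,\partial_RV_0\leq CV_0^{3/4},\qquad0\leq-(1-R)\,\partial_RV_1\leq CV_1^{3/4}.
\]
Now $V_i^{1/2}$ is the weight $V_i$ with exponent $\alpha/2$. By Lemmas \ref{inner} and \ref{outer}, halving $\alpha$ changes $M_i$ by a bounded factor. The Cauchy-Schwarz inequality therefore gives $\int_BV_i^{3/4}|w|^q\leq C(F_i(w)M_i)^{1/2}$ for $\|w\|=1$. Using \eqref{atR} we conclude that
\[
R\,D'(R)\geq\int_B\eps_0^{-1}|x|V_0(u')^q-C\int_BV_1^{3/4}(u')^q-C\int_BV_0^{3/4}(u'')^q
=\int_B\eps_0^{-1}|x|V_0(u')^q-o(M_0).
\]
This is positive by Lemma \ref{inner}(c), a contradiction.
\end{proof}

\section{Second order estimates for $M_0$ and $M_1$}\label{s:second}

From now on $N\geq3$. Define
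\[
\sigma_0=\frac1{m_0}\int_{\R^N}r^2e^{-r}W^q\dif y,\qquad\sigma_1=\inf_{U\in\mathcal U}\frac1{m_1}\int_{\R^N_+}t^2e^{-t}U^q\dif z .
\]
By scaling, $\int e^{-\ell t}U^q\leq\ell^{-b}m_1$ for $\ell>0$, with equality at $\ell=1$. Differentiating twice, we see that $t$ has mean $b$ and second moment at most $b(b+1)$ under the probability measure $m_1^{-1}e^{-t}U^q\dif z$. The same holds for $r$ under $aW^q\dif y$. In particular
\begin{equation}\label{sigma}
b^2\leq\sigma_i\leq b(b+1),\qquad i=0,1 .
\end{equation}

\begin{lem}\label{second}
If $R\to R_*$, then $M_i=m_i\eps_i^b\big(1-c_i/\alpha+o(1/\alpha)\big)$ for $i=0,1$, where
\[
c_0=\begin{cases}\frac12\sigma_0+R_*(4b-\sigma_0)&\text{if }N=3,\\ \frac12\sigma_0&\text{if }N\geq4,\end{cases}
\qquad c_1=\tfrac12R_*\sigma_1+(1-R_*)b^2 .
\]
\end{lem}

\begin{proof}
We use the elementary inequality $0\leq e^{-s}-(1-s/\alpha)_+^\alpha\leq s^2e^{-s}/\alpha$, valid for $s\geq0$ and $\alpha\geq1$.

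\emph{Case $i=0$.} Put $L=1/\eps_0$, $K_0=(1-r/\alpha)_+^\alpha$ and $\chi=c_N\gamma^2L^{2-N}=O(1/\alpha)$. Note that $\alpha(e^{-r}-K_0)\to\frac12r^2e^{-r}$. We show that
\begin{equation}\label{M0exp}
\frac{M_0}{m_0\eps_0^b}=1-\frac{\sigma_0}{2\alpha}-\frac q2\chi+o\Big(\frac1\alpha\Big).
\end{equation}
The function $w=(W-W(L))_+$ is supported in $\{r\leq L\}$, and $\|w\|^2=1-\chi+o(\chi)$ by Lemma \ref{uniq}. By convexity,
\[
\int K_0w^q\geq\int K_0W^q-qW(L)\int e^{-r}W^p=m_0\Big(1-\frac{\sigma_0}{2\alpha}-q\chi+o\Big(\frac1\alpha\Big)\Big).
\]
This proves the lower bound in \eqref{M0exp}. Conversely, let $v\to W$ be the rescaled optimisers for $M_0$, and let $h=\gamma\max\{r,L\}^{2-N}$. Then $(v,h)=0$ and $\|h\|^2=\chi$, so
\[
m_0(1+\chi)^{q/2}\geq\int e^{-r}(v+h)^q\geq\eps_0^{-b}M_0+\int(e^{-r}-K_0)v^q+q\gamma L^{2-N}\int e^{-r}v^p .
\]
Fatou's lemma gives the upper bound in \eqref{M0exp}.

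If $N\geq4$, then $\chi=o(1/\alpha)$. If $N=3$, multiply $-(r^2W')'=r^2aW^p$ by $4\pi r^2W'$ and integrate. This gives $2\pi q\gamma^2=4b-\sigma_0$, that is, $\frac q2\chi=R(4b-\sigma_0)/\alpha$.

\emph{Case $i=1$.} Let $\ell=\eps_1^{-b}M_1$, and let $v=\mathcal Tu$, where $u$ is an optimiser for $M_1$. Then $-\Delta v=\ell^{-1}Kv^p$, and by Lemma \ref{outer} we may assume that $v\to U_0\in\mathcal U$. We first prove the bound
\begin{equation}\label{moment}
\int K|z|^qv^q\dif z\leq C
\end{equation}
by a weighted energy estimate of Agmon type. Test the equation with $\phi^2v$, where $\phi=\min\{|z|,j\}$. Recall Hardy's inequality $\int w^2/|z|^2\leq4N^{-2}\|w\|^2$ on $D^{1,2}_0(\R^N_+)$. For any $\rho>0$ we obtain
\[
\|\phi v\|^2=\int|D\phi|^2v^2+\frac1\ell\int K\phi^2v^q\leq\frac4{N^2}\|\phi v\|^2+\rho^2+C\Big(\int_{|z|>\rho}Kv^q\Big)^{1-2/q}\|\phi v\|^2 .
\]
Since $v$ converges in $L^q(t^{-b}\dif z)$, the last integral is uniformly small for large $\rho$. So $\|\phi v\|\leq C$, and \eqref{moment} follows from \eqref{HS} as $j\to\infty$. The same argument gives $\int e^{-t}|z|^qU^q<\infty$ for each $U\in\mathcal U$.

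We have $1-\lambda\leq\min\{1,\eps_1t+\eps_1^2|z|^2/4\}\leq2|z|/\alpha$. Thus \eqref{Kbounds} gives
\begin{equation}\label{two}
-2|z|^2K\leq\alpha(e^{-t}-K)\leq C(1+|z|^2)e^{-t},
\end{equation}
where on the left we used $e^{-t}\geq Ke^{-t(1-\lambda)}$. For every $U\in\mathcal U$, the definitions of $m_1$ and $\ell$ give
\[
\int(e^{-t}-K)v^q\leq m_1-\ell\leq\int(e^{-t}-K)U^q .
\]
Multiply by $\alpha$ and use \eqref{Kexp}. On the right, the upper bound in \eqref{two} and Fatou's lemma apply, and the infimum over $U$ yields $\limsup\alpha(m_1-\ell)\leq m_1c_1$. On the left, \eqref{two} and \eqref{moment} show that the contribution of $\{|z|>\rho\}$ is at least $-C\rho^{2-q}$, while on $\{|z|\leq\rho\}$ we can pass to the limit. Letting $\rho\to\infty$,
\[
\liminf\alpha(m_1-\ell)\geq\int e^{-t}\big(\tfrac12R_*t^2+b(1-R_*)t\big)U_0^q\geq m_1c_1 .\qedhere
\]
\end{proof}

\section{The borderline radius: proof of Theorem \ref{border}}\label{s:border}

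We need the sign of $c_0-c_1$. None of $W$, $U$ and $\delta$ is known explicitly, so we estimate $\sigma_0$ and $\delta$.

\subsection*{Estimates for $\sigma_0$}

\begin{lem}\label{var}
Let $\vv=\sigma_0/b^2-1$. Then $\vv\geq\frac4{5N}$. If $N\geq4$, then also
\begin{equation}\label{varup}
(N-b)\Big(1-\frac b{10}\Big)\leq\frac1\vv+2-b-2b\vv .
\end{equation}
\end{lem}

\begin{proof}
Write a dot for $r\frac{\mathrm d}{\mathrm dr}$, and $\langle\cdot\rangle$ for the average under $aW^q\dif y$. In the variable $\log r$ this measure has density $\varrho=|\Sp^{N-1}|r^NaW^q$. Put $n=N-b$ and
\[
\eta=-1-\frac{2rW'}{(N-2)W},\qquad\omega=\frac{(N-2)\,raW^q}{-W'\big(rW'+(N-2)W\big)}-n,\qquad\theta=\omega+2-b .
\]
By \eqref{Wprop}, $|\eta|<1$. The function in \eqref{J} satisfies $q|\Sp^{N-1}|J=\varrho\,\omega/(n+\omega)$, so $\omega>0$. The equation for $W$ and \eqref{J} give
\begin{equation}\label{system}
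\dot\varrho=(b-r-n\eta)\varrho,\qquad\dot\eta=\frac\theta2(1-\eta^2),\qquad\dot\omega=(n+\omega)(b-r+\omega\eta).
\end{equation}
As $r\to0$ we have $\eta\to-1$ and $\omega\to b$. As $r\to\infty$ we have $\eta\to1$ and, by \eqref{tail}, $\omega\to\infty$. Since $\theta>0$, the function $\eta$ has exactly one zero $r_0$. At a critical point of $\omega$ we have $r=b+\omega\eta$, and so
\begin{equation}\label{crit}
\frac{\ddot\omega}{n+\omega}=\omega\Big(\frac\theta2(1-\eta^2)-\eta\Big)-b .
\end{equation}

\emph{Step 1: $\omega\geq4b/5$.} If $\inf\omega<b$, the infimum is attained, and there $\theta<2$ and \eqref{crit} is nonnegative. If $\theta\leq1$, the bracket in \eqref{crit} is at most $1$, which is impossible. So $1<\theta<2$, and the bracket is at most $\frac12(\theta+\theta^{-1})\leq\frac54$. This proves the step. Integrating by parts with \eqref{J}, we obtain the first assertion:
\[
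b^2\vv=\langle r(r-b)\rangle=\Big\langle\frac{r\omega}{n+\omega}\Big\rangle\geq b\,\frac{4b/5}{N-b/5}\geq\frac{4b^2}{5N}.
\]

\emph{Step 2: $r_0\leq b$.} Otherwise $\dot\omega(r_0)<0$. If $\omega(r_0)\leq b$, then $\omega$ has a local minimum at some $r>r_0$, with $\omega<b$, $\theta<2$ and $\eta>0$. There \eqref{crit} is negative, which is absurd. If $\omega(r_0)>b$, then $\omega$ has a local maximum at some $r<r_0$, with $\omega>b$, $\theta>2$ and $\eta<0$. There \eqref{crit} is at least $\omega(1-\eta^2+|\eta|)-b>0$, which is absurd too.

\emph{Step 3: proof of \eqref{varup}.} Let $k=n(1-b/10)$; for $N\geq4$ we have $k>1$. Put
\[
x=\frac r{r_0},\qquad\bar x=\langle x\rangle=\frac b{r_0}\geq1,\qquad H(x)=\frac{x^2+1}{x+1}.
\]
Thus $\langle(x-\bar x)^2\rangle=\bar x^2\vv$. By Step 1, $\theta/2\geq1-b/10$. From \eqref{system} and the concavity of $\tanh$ on $[0,\infty)$ we get $|\eta|\geq(1-b/10)\tanh|\log x|$. Since $\eta$ has the sign of $x-1$, this reads
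\[
n\eta\,(x-1)\geq k(x-1)^2/H .
\]
For $g$ of polynomial growth, the first equation in \eqref{system} gives
\[
r_0\langle g\,(x-\bar x)\rangle+n\langle g\eta\rangle=\langle\dot g\rangle .
\]
The choice $g=x-1$ yields
\begin{equation}\label{first}
k\big\langle(x-1)^2/H\big\rangle\leq\bar x(1-b\vv),
\end{equation}
and in particular $b\vv<1$. Next choose $g=(x-1)H$, for which
\[
\dot g=2x(x-1)+\frac{4x}{(x+1)^2}\leq2x(x-1)+1 .
\]
Using $\langle(x-1)^2\rangle=\bar x^2\vv+(\bar x-1)^2$, we obtain
\begin{equation}\label{secondg}
r_0\langle(x-1)H(x-\bar x)\rangle+(k-2)\bar x^2\vv+(k-1)(\bar x-1)^2\leq\bar x^2 .
\end{equation}
Since $\bar x\geq1$,
\[
\frac{H(x)-H(\bar x)}{x-\bar x}=1-\frac2{(x+1)(\bar x+1)}\geq0,
\]
and hence $\langle H(x-\bar x)\rangle\geq0$. By this, the Cauchy-Schwarz inequality and \eqref{first},
\[
\langle(x-1)H(x-\bar x)\rangle\geq\langle H(x-\bar x)^2\rangle\geq\frac{\langle(x-1)(x-\bar x)\rangle^2}{\langle(x-1)^2/H\rangle}\geq\frac{k\bar x^3\vv^2}{1-b\vv}.
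\]
Inserting this in \eqref{secondg} gives $\frac{kb\vv^2}{1-b\vv}+(k-2)\vv\leq1$. Equivalently $k\vv\leq(1+2\vv)(1-b\vv)$, which is \eqref{varup}.
\end{proof}

\subsection*{Estimates for $\delta$}
Let $2^*=\frac{2N}{N-2}$ and $\Sigma=\sup_{\|v\|=1}\int_{\R^N}|v|^{2^*}$. By \cite{Tal}, $\Sigma$ is attained by a multiple $Z$ of $(1+r^2)^{-(N-2)/2}$, and $\Sigma=16/(27\pi^4)$ for $N=3$. Let $j_0=2.4048\ldots$ be the first zero of the Bessel function $J_0$. The positive solution $J_0(j_0e^{-t/b})$ of the associated equation gives the sharp inequality
\begin{equation}\label{bessel}
\int_0^\infty e^{-2t/b}f^2\dif t\leq\frac{b^2}{j_0^2}\int_0^\infty(f')^2\dif t,\qquad f(0)=0 .
\end{equation}
Since $q=b+(1-b/2)2^*$, H\"older's inequality and \eqref{bessel} give
\begin{equation}\label{upper}
m_1\leq\Big(\frac{b^2\Theta}{j_0^2}\Big)^{b/2}\Sigma^{1-b/2},\qquad m_0\leq\Big(\frac{b^2}{\Lambda_N}\Big)^{b/2}\Sigma^{1-b/2},
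\end{equation}
where $\Theta=\int(\partial_tU)^2$ for $U\in\mathcal U$, and $\Lambda_N=j_0^2+\frac14e^2(N-1)(N-3)$. For the second bound we take $f=|\Sp^{N-1}|^{1/2}r^{(N-1)/2}W$, and use
\[
1=\int_0^\infty\Big((f')^2+\frac{(N-1)(N-3)}{4r^2}f^2\Big)\dif r,\qquad r^2e^{-2r/b}\leq\frac{b^2}{e^2}.
\]

\begin{lem}\label{deltaup}
If $N\geq4$, then $\delta<\frac3{20}(N-1)(2+b)$.
\end{lem}

\begin{proof}
Stationarity of $U$ under dilations of $z'$ gives
\[
1-\Theta=(N-1)\Big(\frac12-\frac1q\Big)=\frac{(N-1)(2-b)}{2(N-b)}.
\]
As $8(N-1)\geq(6+b)(N-b)$ for $N\geq4$, it follows that $\Theta\leq(2+b)^2/16$.

To bound $m_0$ from below, note that $-\Delta Z=\Sigma^{-1}Z^{2^*-1}$ implies
\[
Z^q=Z^{2^*}\big(\Sigma N(N-2)\big)^{-b/2}(1+r^2)^b .
\]
Under the probability measure $\Sigma^{-1}Z^{2^*}\dif y$, the variable $s=\log r$ has density $\cosh^{-N}s/I_N$, where $I_j=\int_\R\cosh^{-j}s\dif s$. This density is even. Hence $r$ has mean $I_{N-1}/I_N$, and $\log(1+r^2)$ has the same mean as $\log(2\cosh s)$, which is at least $\log(2I_N/I_{N+1})$. Apply Jensen's inequality in $m_0\geq\ell^b\int e^{-\ell r}Z^q$, with $\ell=bI_N/I_{N-1}$:
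\[
m_0\geq\Sigma^{1-b/2}\Big(\frac{2b}{e\sqrt{N(N-2)}}\cdot\frac{I_N^2}{I_{N-1}I_{N+1}}\Big)^b .
\]
The relations $I_{j+2}=\frac j{j+1}I_j$ and $I_{N-1}^2\leq I_{N-2}I_N$ give $I_{N-1}I_{N+1}\leq\frac{(N-1)^2}{N(N-2)}I_N^2$. With \eqref{upper} we obtain
\[
\delta\leq\frac e{2j_0}\,\frac{(N-1)^2}{\sqrt{N(N-2)}}\,\sqrt\Theta\leq\frac{3e}{2\sqrt8\,j_0}\,(N-1)\,\frac{2+b}4 .
\]
The numerical factor is $0.5994\ldots<3/5$.
\end{proof}

\begin{lem}\label{deltalow}
If $N=3$, then $\delta>\dfrac{3b}{28-9b}$.
\end{lem}

\begin{proof}
Here $q=6-2b$.

\emph{Case 1: $0<b\leq3/2$.} We move $W$ to $B$ by harmonic transplantation in the sense of Hersch \cite{Her}. With $\ell=4-b$, let $u(x)=\sqrt\ell\,W\big(\ell|x|/(1-|x|)\big)$. A change of variable gives $\|u\|=1$ and
\[
\int_Bu^q\dif x=\ell^{-b}m_0\Big\langle e^r\Big(1+\frac r\ell\Big)^{-4}\Big\rangle\geq\ell^{-b}m_0e^b\Big(1-\frac b4\Big)^4,
\]
where we used Jensen's inequality and $\langle r\rangle=b$. Test $m_1$ with $\mathcal Tu$, taking $\eps=2/b$. By \eqref{Phi},
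\[
m_1\geq(2b)^b\int_Be^{-b\Psi}u^q\dif x,\qquad\Psi(x)=\log|x+e_3|^2+\frac{1-|x|^2}{|x+e_3|^2}.
\]
We have $\Psi(0)=1$ and $\Delta\Psi=-2(1-|x|^2)|x+e_3|^{-4}<0$ in $B$. So the means of $\Psi$ on spheres centred at $0$ are at most $1$, and Jensen's inequality on these spheres gives $m_1\geq(2b/e)^b\int_Bu^q$. Hence
\[
\delta\geq\frac b2\Big(1-\frac b4\Big)^{4/b-1}\geq\frac b2e^{-1+b/8}\geq\frac b{2e}\Big(1+\frac b8\Big).
\]
It remains to note that $(1+b/8)(28-9b)>17>6e$ on $[0,3/2]$. By concavity it suffices to check this at the endpoints.

\emph{Case 2: $3/2\leq b<2$.} Let $\phi=(4/3\pi)^{1/2}\,t\,e^{-t-|z'|^2/4}$. Then $\|\phi\|=1$ and $\int e^{-2t}\phi^2=1/12$. Under the probability measure $12e^{-2t}\phi^2\dif z$, the function $t+2\log\phi$ has mean
\[
\beta=-\frac74+2\Big(\frac{\Gamma'(3)}{\Gamma(3)}-\log4\Big)-\log\frac{3\pi}4=-3.534\ldots
\]
By scaling and Jensen's inequality,
\[
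m_1\geq b^b\int e^{-bt}\phi^q=b^b\int e^{-2t}\phi^2(e^t\phi^2)^{2-b}\geq\frac{b^b}{12}e^{(2-b)\beta}.
\]
Since $-\frac12\log\Sigma=2.551\ldots$, we have $\beta-\frac12\log\Sigma>-1$, and \eqref{upper} gives $\delta^b\geq j_0^be^{b-2}/12$. The logarithm of this bound is affine in $b$, whereas $b\log\frac{3b}{28-9b}$ is convex. So it is enough to compare them at $b=3/2$ and $b=2$:
\[
\frac{j_0^{3/2}}{12\sqrt e}>0.18>\Big(\frac9{29}\Big)^{3/2},\qquad\frac{j_0^2}{12}>0.48>\Big(\frac35\Big)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{border}]
At $R=R_\alpha$ both types occur, so $M_0/M_1=1+o(1/\alpha)$ by Lemma \ref{dich}. Lemma \ref{second} turns this into
\[
b\log\frac{R_\alpha}{1-R_\alpha}-b\log\frac{R_*}{1-R_*}=\frac{c_0-c_1+o(1)}\alpha .
\]
This is the stated expansion, with
\begin{equation}\label{kappa}
\kappa=\frac{R_*(1-R_*)}b\,(c_0-c_1).
\end{equation}

\emph{Case 1: $N\geq4$.} By \eqref{sigma}, $c_1-c_0\geq\frac12b^2(1-R_*-\vv)$. Let $\ell=1+\frac3{20}(N-1)(2+b)$. Lemma \ref{deltaup} says that $1-R_*>1/\ell$, so it suffices to show that $\vv<1/\ell$. Suppose that $\vv\geq1/\ell$. The right side of \eqref{varup} decreases in $\vv$, and $2/\ell\geq1-\ell/8$. Therefore
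\[
N-\frac{b(N-b)}{10}-2+b-\ell\Big(1+\frac b8\Big)\leq0 .
\]
The left side is affine in $N$, with slope $1-\frac b{10}-\frac3{20}(2+b)(1+\frac b8)\geq\frac1{20}$. At $N=4$ it equals $\big(9+7(b-1)^2\big)/160>0$. This contradiction shows that $\kappa<0$.

\emph{Case 2: $N=3$.} By \eqref{sigma},
\[
\frac{2(c_0-c_1)}{1-R_*}=\delta(8b-\sigma_0-\sigma_1)-(2b^2-\sigma_0)\geq b\big[\delta(7-2b-b\vv)-b(1-\vv)\big].
\]
We have $1/4<\vv\leq1/b$ by Lemma \ref{var} and \eqref{sigma}. On $[1/4,1/b]$ the function $s\mapsto b(1-s)/(7-2b-bs)$ has a positive denominator and is decreasing, because $b<2$. Its value at $s=1/4$ is $3b/(28-9b)$, which is less than $\delta$ by Lemma \ref{deltalow}. Hence $\kappa>0$.
\end{proof}

\begin{remark}\label{half}
For $N=4$ and $b\leq2/9$, Lemma \ref{deltaup} gives $R_*<1/2$. On the other hand, $b\to2$ as $p\to1$. Testing $m_1$ with $f(t)g(z'/L)$ for large $L$, and using the sharpness of \eqref{bessel}, we get $\liminf_{p\to1}m_1\geq4/j_0^2$. By \eqref{upper}, $\liminf_{p\to1}\delta\geq\sqrt{\Lambda_N}/j_0$. Thus $R_*>1/2$ if $N\geq4$ and $p$ is close to $1$, and $\sup_{N,p}R_*=1$.
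\end{remark}

\section{Concentration of groundstates and proof of Theorem \ref{conc}}\label{s:conc}

\begin{proof}[Proof of Theorem \ref{conc}]
By Lemma \ref{types}, the optimiser $M^{1/(p-1)}u$ is of type $i=0$ in case (i) and of type $i=1$ in case (ii). Thus $M\sim m_i\eps_i^b$, and $\eps_i\asymp1/\alpha$ by Theorem \ref{main}. Let $w$ be the rescaled function in the statement. Since $(2-b)/(p-1)=(N-2)/2$, convergence in $D^{1,2}(\R^N)$ in case (i) is Lemma \ref{inner}(a).

In case (ii) it follows from Lemma \ref{outer}, once $\Phi$ is replaced by its affine part. To justify this, let $\phi\in C_c^\infty(\R^N_+)$. By \eqref{Phi}, the functions $\eps_1^{(N-2)/2}(\mathcal T^{-1}\phi)(e_N+\eps_1(z',-t))$ converge to $\phi$ in $D^{1,2}(\R^N)$. Both transformations are isometries, so this extends by density to $\phi=U$.

The functions $w$ are bounded in $L^{2^*}(\R^N)$ and satisfy $-\Delta w\leq w^p$ weakly in $\R^N$. Since $p$ is subcritical, Moser iteration on unit balls bounds them in $L^\infty(\R^N)$. They solve Dirichlet problems with bounded right sides on balls of radius $1/\eps_i\geq1$, so they are uniformly Lipschitz. Together with convergence in $L^{2^*}(\R^N)$, this gives uniform convergence. The limit is nonzero and vanishes at infinity, and the last assertions follow.
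\end{proof}

\section{Final remarks and related problems}

Our results concern large $\alpha$, and they leave the following questions open.
\begin{itemize}
\item Is the set of $R$ for which \eqref{P} has a radial groundstate an interval for every $\alpha>0$? Our value of $\alpha_0$ comes from compactness arguments and is not explicit.
\item Is the optimiser for $m_1$ unique up to translations in $z'$, and are the nonradial positive groundstates unique up to rotations? Neither property is used above.
\item Is $R_*(N,p)$ monotone in $p$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{BW} J. Byeon and Z.-Q. Wang, \emph{On the H\'enon equation: asymptotic profile of ground states, I}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23} (2006), 803--828.

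\bibitem{CPY} D. Cao, S. Peng and S. Yan, \emph{Asymptotic behaviour of ground state solutions for the H\'enon equation}, IMA J. Appl. Math. \textbf{74} (2009), 468--480.

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, \emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. \textbf{39} (2007/08), 1070--1111.

\bibitem{CMS} P. dos Santos Corr\^ea Junior, E. Moreira dos Santos and D. Schiera, \emph{Analysis of an Emden-Fowler-H\'enon type equation}, arXiv:2607.07631 (2026).

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. \textbf{68} (1979), 209--243.

\bibitem{Henon} M. H\'enon, \emph{Numerical experiments on the stability of spherical stellar systems}, Astronom. Astrophys. \textbf{24} (1973), 229--238.

\bibitem{Her} J. Hersch, \emph{Transplantation harmonique, transplantation par modules, et th\'eor\`emes isop\'erim\'etriques}, Comment. Math. Helv. \textbf{44} (1969), 354--366.

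\bibitem{Kaj} R. Kajikiya, \emph{Non-radial least energy solutions of the generalized H\'enon equation}, J. Differential Equations \textbf{252} (2012), 1987--2003.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, Providence, 2001.

\bibitem{MM} C. Mercuri and E. Moreira dos Santos, \emph{Quantitative symmetry breaking of groundstates for a class of weighted Emden-Fowler equations}, Nonlinearity \textbf{32} (2019), 4445--4464; arXiv:1812.09698.

\bibitem{SW} N. Shioji and K. Watanabe, \emph{A generalized Poho\v zaev identity and uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$}, J. Differential Equations \textbf{255} (2013), 4448--4475.

\bibitem{SSW} D. Smets, J. Su and M. Willem, \emph{Non-radial ground states for the H\'enon equation}, Commun. Contemp. Math. \textbf{4} (2002), 467--480.

\bibitem{Tal} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. (4) \textbf{110} (1976), 353--372.

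\bibitem{Yan} E. Yanagida, \emph{Uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. \textbf{115} (1991), 257--274.

\bibitem{YY} E. Yanagida and S. Yotsutani, \emph{Classification of the structure of positive radial solutions to $\Delta u+K(|x|)u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. \textbf{124} (1993), 239--259.

\end{thebibliography}

\end{document}
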